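\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amsfonts,amssymb,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{hypothesis}[subsection]{Hypothesis}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}
\numberwithin{equation}{subsection}

\newcommand{\calW}{\mathcal{W}}
\newcommand{\gothm}{\mathfrak{m}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\mat}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}
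\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\NP}{NP}

\begin{document}

\title{A short proof of the spectral halo theorem for definite quaternion algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Wan and Xiao showed that, near the boundary of weight space, the spectral curve of a definite quaternion algebra over $\QQ$ breaks into finite flat pieces whose normalized slopes form finitely many arithmetic progressions. We give a short proof of their two main theorems, for every prime and with the same radii and degrees. The lower bound for the Newton polygon comes from a first order difference equation for a generating function. The sharpness of this bound, the degrees of the pieces and the periodicity of the slopes all come from one recursion in weight $2$.
\end{abstract}
\maketitle

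\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The spectral halo}
The eigencurve of Coleman and Mazur \cite{CM} interpolates the modular eigenforms of finite slope. For $p=2$ and tame level $1$, Buzzard and Kilford \cite{BK} found that it becomes a disjoint union of annuli near the boundary of weight space, and that on each annulus the slope is a fixed multiple of the valuation of the weight parameter. Liu, Wan and Xiao \cite{LWX} established a picture of this kind for definite quaternion algebras, at every split prime and every tame level. Our purpose is to give a simpler proof of their results.

We keep their notation. Fix a prime $p$, and put $q=p$ for odd $p$ and $q=4$ for $p=2$. Write $\varphi$ for Euler's function and $v$ for the valuation on $\CC_p$ with $v(p)=1$, and put $|\cdot|=p^{-v(\cdot)}$. Let $\Delta$ be the torsion subgroup of $\ZZ_p^\times$ and $\omega_0:\Delta\to\ZZ_p^\times$ the inclusion. The points of weight space $\calW$ are the continuous characters $\chi$ of $\ZZ_p^\times$. Those with a given restriction $\omega$ to $\Delta$ form an open unit disk $\calW_\omega$ with coordinate $T=T_\chi=\chi(\exp q)-1$.

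Let $D$ be a definite quaternion algebra over $\QQ$ that is split at $p$, and fix a tame level. The spectral curve $\Spc_D$ of $U_p$ comes with a weight map $\wt:\Spc_D\to\calW$ and a function $a_p$, the $U_p$-eigenvalue. For a space over $\calW$, a subscript $\omega$ means the part over $\calW_\omega$, and a superscript $>r$ means the part where $|T|>r$. Let $t$ be the dimension of the space of automorphic forms of weight $2$ and Iwahori level $q$. Let $r_\ord(\omega)$ be the dimension of the ordinary part of the corresponding space with character $\omega$. These objects, and the notion of a neat level, are recalled in Section~\ref{S:forms}.

\begin{theorem}[{\cite[Theorem 1.3]{LWX}}]
\label{T:A}
There is a decomposition
\[
\Spc_D^{>1/p}=X_0\sqcup X_{(0,1)}\sqcup X_1\sqcup X_{(1,2)}\sqcup\cdots,
\]
indexed by the intervals $I=n=[n,n]$ and $I=(n,n+1)$, in which each $X_I$ is finite and flat over $\calW^{>1/p}$, possibly empty, and
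\[
v(a_p(x))\in\varphi(q)\,v(T_{\wt(x)})\cdot I\qquad\text{for }x\in X_I.
\]
Every irreducible component of $\Spc_{D,\omega}$ meets some $X_I$. Each such nonempty intersection maps onto $\calW_\omega^{>1/p}$, and on it $v(a_p)\to0$ as $|T|\to1^-$.

If the tame level is neat, then $\deg X_{0,\omega}=r_\ord(\omega)$, and
\begin{align*}
\deg X_{n,\omega}&=r_\ord(\omega^{-1}\omega_0^{2n-2})+r_\ord(\omega\omega_0^{-2n})&&(n\geq1),\\
\deg X_{(n,n+1),\omega}&=qt-r_\ord(\omega^{-1}\omega_0^{2n})-r_\ord(\omega\omega_0^{-2n})>0&&(n\geq0).
\end{align*}
\end{theorem}

Over a thinner annulus the slopes are exactly proportional to $v(T)$.

\begin{theorem}[{\cite[Theorem 1.5]{LWX}}]
\label{T:B}
There is $\rho\in(0,1)$ with the following properties. For each $\omega$ there are rational numbers $\alpha_0(\omega)<\alpha_1(\omega)<\cdots$ tending to infinity and a decomposition $\Spc_{D,\omega}^{>\rho}=\coprod_{i\geq0}Y_{i,\omega}$, with $Y_{i,\omega}$ finite and flat over $\calW_\omega^{>\rho}$, such that
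\[
v(a_p(y))=\varphi(q)\,v(T_{\wt(y)})\,\alpha_i(\omega)\qquad\text{for }y\in Y_{i,\omega}.
\]
Let $\tilde\alpha_0(\omega)\leq\tilde\alpha_1(\omega)\leq\cdots$ list the $\alpha_i(\omega)$ with multiplicities $\deg Y_{i,\omega}$. Let $M$ be an integer with $p^M\geq q^2$ and $p^{-q/(p^{M-1}(p-1))}>\rho$. Then this list is a disjoint union of finitely many arithmetic progressions of common difference $\varphi(q)p^M/(2q^2)$.

If the tame level is neat, one may take $\rho=p^{-8/((p^2-1)t+8)}$ for odd $p$ and $\rho=2^{-1/(t+1)}$ for $p=2$. In this case the number of progressions is $(p-1)p^{M-1}t/2$, and
\begin{equation}
\label{E:period}
\tilde\alpha_{j+p^Mt/q}(\omega\omega_0^2)=\tilde\alpha_j(\omega)+p^M/q^2\qquad(j\geq0).
\end{equation}
\end{theorem}

\begin{remark}
Two points are more explicit here than in the statements of \cite{LWX}.
\begin{enumerate}
\item The limit in Theorem~\ref{T:A} is taken inside one $X_I$. This is necessary, since an irreducible component that meets infinitely many $X_I$ has unbounded slopes over every weight of the annulus. On components of infinite degree, see \cite{HN}.
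\item The counts in terms of $t$ in Theorem~\ref{T:B} require a neat level, which is the standing assumption \cite[Hypothesis 2.10]{LWX}. For example, if the tame level contains $-1$, there are no forms over the disks with $\omega(-1)=-1$.
\end{enumerate}
\end{remark}

\begin{remark}
The proof is related to earlier work as follows.
\begin{enumerate}
\item The overall plan is that of \cite{LWX}: bound the Newton polygon from below using the Mahler basis, show by Atkin--Lehner symmetry that the bound is attained at special weights, and spread this over the annulus. The passage from matrix entries to the power series in Theorem~\ref{T:bound} is theirs, and Lemma~\ref{L:rigid} repackages their spreading argument. Lemma~\ref{L:constant} condenses \cite[\S\S4.1--4.2]{LWX}, which goes back to Davis, Wan and Xiao \cite{DWX}.
\item In \cite[\S\S3.5--3.14]{LWX} the lower bound rests on a calculus of ``tilted degrees'' of binomial coefficients, with a case analysis. Johansson and Newton \cite{JN} gave a conceptual proof of the bound, which is the closest earlier simplification that we know. It uses their theory of norms on distribution algebras of uniform pro-$p$ groups over Banach--Tate rings. Our proof, in Proposition~\ref{P:entries}, uses only the binomial series. Generating functions for the matrix of $U_p$ in the power basis appear in \cite{Ja,WXZ}.
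\item To prove sharpness and compute the degrees, \cite{LWX} works in every weight $k+2$. It uses the classicality theorem, the Jacquet--Langlands correspondence with local newform theory, and a locally analytic BGG resolution. The arithmetic progressions are obtained there, and independently in \cite{BP}, by a further comparison of Atkin--Lehner symmetries in different weights. We replace all of this by an induction on two facts in weight $2$, proved directly in Section~\ref{S:forms}. Neither fact is new. The first is the simplest case of the theta operator argument of Coleman \cite{Cole} and Buzzard \cite{Bu04}. The second is the analogue of a classical result of Ogg \cite{Ogg}; compare \cite[\S6]{WXZ}.
\item The method of \cite{LWX} has been extended to Hilbert modular forms \cite{RZ} and to the Coleman--Mazur eigencurve \cite{DY}, and \cite{LTXZ} determines the slopes under genericity hypotheses. We do not reprove those results. Our contribution is the difference equation and the induction from weight $2$.
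\end{enumerate}
\end{remark}

\subsection{Idea of the proof}
There are two points.
\begin{enumerate}
\item Instead of transforming the functions $\binom zn$ one at a time, we transform their generating function $(1+W)^z$. The result $F(z)$ is a product of exponentials. After rescaling $T$ and $W$, it satisfies $F(z+1)/F(z)\equiv1\pmod p$. Each finite difference therefore gains a factor $p$, and this is the whole estimate.
\item For a finite character $\psi$, the derivative $d/dz$ maps forms of weight $\psi$ to forms of weight $x^{-2}\psi$, with kernel the classical forms of weight $2$. So the slopes in weight $\psi$ are the classical ones together with the slopes in weight $x^{-2}\psi$ raised by $1$. Both weights lie near the boundary, and the quantities we need are constant on each annulus. We may therefore trade $x^{-2}\psi$ for a finite character and repeat. This also explains the twist by $\omega_0^2$ noted in \cite[Remark 1.7(5)]{LWX}.
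\end{enumerate}

\subsection{Structure of the paper}
Section~\ref{S:forms} gives the definitions, lists the results that we quote, and proves the two facts in weight $2$. Section~\ref{S:NP} contains the lower bound and the proof of Theorem~\ref{T:A}. Theorem~\ref{T:B} is deduced in Section~\ref{S:slopes}.

\subsection{Notation}
We write $D_f^\times=(D\otimes\AAA_f)^\times$, where $\AAA_f$ is the ring of finite adeles, and identify $D\otimes\QQ_p$ with $\mathrm M_2(\QQ_p)$. The letter $N$ always denotes a power of $p$, possibly $1$. A character $\omega$ of $\Delta$ is also viewed as a character of $\ZZ_p^\times$ trivial on $1+q\ZZ_p$, and $\log$ is zero on $\Delta$. The character $x\mapsto x^{-2}\psi(x)$ is written $x^{-2}\psi$. We put $\gothm=(p,T)\subset\ZZ_p\llbracket T\rrbracket$, with $\gothm^e$ the unit ideal for $e\leq0$. Thus $\sum b_iT^i\in\ZZ_p\llbracket T\rrbracket$ lies in $\gothm^e$ exactly when $v(b_i)+i\geq e$ for all $i$.

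\section{Overconvergent forms and forms of weight 2}
\label{S:forms}

We recall Buzzard's construction, in the conventions of \cite{LWX}, and then study the weights given by finite characters.

\subsection{Overconvergent automorphic forms}
Let $\bfM$ be the monoid of matrices $\delta=\mat abcd\in\mathrm M_2(\ZZ_p)$ with $q\mid c$, $p\nmid d$ and $\det\delta\neq0$. Put $\Iw_q=\bfM\cap\GL_2(\ZZ_p)$. Let $V_N$ be the $\CC_p$-Banach space of functions on $\ZZ_p$ that are analytic on every coset of $N\ZZ_p$. By definition it has the orthonormal basis
\[
e_{a,k}(z)=\mathbf 1_{a+N\ZZ_p}(z)\Big(\frac{z-a}N\Big)^k\qquad(0\leq a<N,\ k\geq0).
\]
Suppose that the weight $\chi$ is analytic on $1+qN\ZZ_p$, as it is for large $N$. Then $\bfM$ acts on $V_N$ from the right by
\[
(f|_\chi\delta)(z)=\chi(cz+d)\,f(\delta z),\qquad\delta z=\frac{az+b}{cz+d}.
\]
A tame level is a compact open subgroup $K^p$ of the prime-to-$p$ part of $D_f^\times$. Put
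\[
S_{\chi,N}=\big\{\Phi:D^\times\backslash D_f^\times/K^p\to V_N\ \big|\ \Phi(gu)=\Phi(g)|_\chi u\text{ for }u\in\Iw_q\big\},
\]
\[
(U_p\Phi)(g)=\sum_{j=0}^{p-1}\Phi(g\eta_j^{-1})|_\chi\eta_j,\qquad\eta_j=\mat p0{jq}1.
\]
The level is \emph{neat} if $g^{-1}D^\times g\cap K^p\Iw_q=\{1\}$ for all $g\in D_f^\times$. All sufficiently small levels are neat.

\subsection{Quoted results}
Apart from basic rigid geometry and Newton polygons, we use the following foundational facts.
\begin{enumerate}
\item[(F1)] (Amice \cite{Am}; see \cite[Th\'eor\`eme I.4.7]{Colm}.) The functions $\lfloor n/N\rfloor!\binom zn$, $n\geq0$, form an orthonormal basis of $V_N$.
\item[(F2)] (Serre \cite{Se}.) For a compact operator $U$, the series $\det(1-XU)$ is entire. Its coefficient of $(-X)^n$ is the sum of the principal $n\times n$ minors of the matrix of $U$ in any orthonormal basis. Note that principal minors are unchanged by conjugation by a diagonal matrix.
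\item[(F3)] (Buzzard \cite{Bu04,Bu07}.) The operator $U_p$ is compact, also in families of weights. The series $C_\chi(X)=\det(1-XU_p\mid S_{\chi,N})$ is independent of $N$ and is the specialization at $\chi$ of an analytic function on $\calW\times\AAA^1$. By definition, $\Spc_D$ is the zero locus of this function and $a_p=X^{-1}$. It is flat over $\calW$.
\item[(F4)] (\cite[Corollary 4.3]{Bu07}; see also \cite[Theorem A.1.2]{Con}.) Let an affinoid open of $\Spc_D$ lie over an affinoid open $\mathcal U\subset\calW$. If its fibers at all points of $\mathcal U$ have the same degree, then it is finite and flat over $\mathcal U$.
\end{enumerate}

\begin{hypothesis}
The level $K^p$ is neat unless we say otherwise. Other levels are handled by Remark~\ref{R:nonneat}.
\end{hypothesis}

\subsection{Coordinates}
For $g\in D_f^\times$ put $\nu(g)=\Nrd(g)_p\cdot|\Nrd(g)|_{\AAA_f}\in\ZZ_p^\times$. The character $\nu$ is trivial on $D^\times$, because reduced norms from $D$ are positive. It is also trivial on $K^p$ and on the $\eta_j$. On $\Iw_q$ it is the determinant, which maps onto $\ZZ_p^\times$. So we can choose representatives $\gamma_0,\dots,\gamma_{t-1}$ of $D^\times\backslash D_f^\times/K^p\Iw_q$ with $\nu(\gamma_i)=1$. By neatness, $\Phi\mapsto(\Phi(\gamma_i))_i$ identifies $S_{\chi,N}$ with $V_N^{\oplus t}$.

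Write $\gamma_i\eta_j^{-1}\in D^\times\gamma_{l(i,j)}K^pu_{ij}$ with $u_{ij}\in\Iw_q$. Applying $\nu$ gives $\det u_{ij}=1$. Therefore
\begin{equation}
\label{E:Up}
(U_p\Phi)(\gamma_i)=\sum_{j=0}^{p-1}\Phi(\gamma_{l(i,j)})|_\chi\delta_{ij},\qquad\delta_{ij}=u_{ij}\eta_j\in\bfM,\quad\det\delta_{ij}=p.
\end{equation}
The $\delta_{ij}$ and $l(i,j)$ do not depend on $\chi$ or $N$.

Let $\psi$ be a character trivial on $1+qN\ZZ_p$. The forms in $S_{\psi,N}$ whose values are constant on the cosets of $N\ZZ_p$ make up a $U_p$-stable subspace $L_{\psi,N}$ of dimension $Nt$. These are the classical forms of weight $2$, level $qN$ and character $\psi$. In particular, $r_\ord(\omega)$ is the number of unit eigenvalues of $U_p$ on $L_{\omega,1}$, so it is at most $t$.

\begin{proposition}
\label{P:theta}
If $\psi$ is trivial on $1+qN\ZZ_p$, then
\[
C_\psi(X)=\det(1-XU_p\mid L_{\psi,N})\cdot C_{x^{-2}\psi}(pX).
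\]
\end{proposition}

\begin{proof}
Since $\psi(cz+d)$ is locally constant in $z$, the chain rule gives
\[
(f|_\psi\delta)'=\det\delta\cdot f'|_{x^{-2}\psi}\delta.
\]
So $(\theta\Phi)(g)=\nu(g)^{-1}\frac d{dz}\Phi(g)$ defines a continuous map $\theta:S_{\psi,N}\to S_{x^{-2}\psi,N}$ with $\theta U_p=pU_p\theta$. On each of the $t$ summands, $\theta$ kills the $e_{a,0}$ and sends $e_{a,k}$ to $(k/N)e_{a,k-1}$ for $k\geq1$. The $e_{a,0}$ span $L_{\psi,N}$. Hence the matrix of $U_p$ in weight $\psi$ is block triangular. One diagonal block is its matrix on $L_{\psi,N}$, and the other is diagonally conjugate to the matrix of $pU_p$ in weight $x^{-2}\psi$. Now apply (F2).
\end{proof}

\begin{proposition}
\label{P:AL}
Let $\psi$ have conductor $qN$, where $q\mid N$. If $a_1,\dots,a_{Nt}$ are the eigenvalues of $U_p$ on $L_{\psi,N}$, then they are nonzero, and $p/a_1,\dots,p/a_{Nt}$ are its eigenvalues on $L_{\psi^{-1},N}$.
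\end{proposition}

\begin{proof}
The statement is algebraic, so we identify the fields $\CC_p$ and $\CC$. Complex conjugation maps $L_{\psi,N}$ bijectively to $L_{\psi^{-1},N}$ and commutes with $U_p$. It is therefore enough to show that $p^{-1/2}U_p$ is unitary for some hermitian norm.

For $\Phi\in L_{\psi,N}$ put $\Phi_0(g)=\Phi(g)(0)$. This function determines $\Phi$, since $\Phi(g)(b)=\Phi_0\big(g\mat1b01\big)$. It satisfies $(U_p\Phi)_0(g)=\sum_j\Phi_0(g\eta_j^{-1})$ and
\begin{equation}
\label{E:neben}
\Phi_0(gu)=\psi(d)\Phi_0(g)\qquad\text{for }u=\mat abcd\in\Iw_q\text{ with }N\mid b.
\end{equation}
Put $\|\Phi\|^2=\int\Phi_0\overline{\Phi_0}$, using a right invariant measure on the compact space $D^\times\backslash D_f^\times$. Then
\[
\|U_p\Phi\|^2=\sum_{i,j}\int\Phi_0(g\eta_j\eta_i^{-1})\,\overline{\Phi_0(g)}\,dg.
\]
The terms with $i=j$ contribute $p\|\Phi\|^2$. For $i\neq j$ we have $\eta_j\eta_i^{-1}=\mat10c1$ with $c=(j-i)q/p\in\ZZ$, and
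\[
\begin{pmatrix}1&N\\0&1\end{pmatrix}\begin{pmatrix}1&0\\c&1\end{pmatrix}
=\begin{pmatrix}1&0\\c&1\end{pmatrix}\begin{pmatrix}1+Nc&N\\-Nc^2&1-Nc\end{pmatrix}.
\]
The last matrix lies in $\Iw_q$ because $q\mid N$. By \eqref{E:neben}, the substitution $g\mapsto g\mat1N01$ multiplies the integrand by $\psi(1-Nc)$. This factor is not $1$, because $Nc$ is a unit multiple of $qN/p$ and $\psi$ has conductor $qN$. So the terms with $i\neq j$ vanish.
\end{proof}

\begin{remark}
\label{R:nonneat}
Let $K^p$ be arbitrary. Choose a neat open normal subgroup $K'$, with spectral curve $\Spc_D'$. Averaging over $K^p/K'$ is an idempotent $\varepsilon$ on the forms of level $K'$. It commutes with $U_p$, and its image is the space of forms of level $K^p$. So the characteristic series of level $K^p$ is $\det(1-X\varepsilon U_p)$, and it divides that of level $K'$, also in families. Thus $\Spc_D$ is a closed subspace of $\Spc'_D$.

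Suppose that over an annulus $\Spc'_D$ is a disjoint union of finite flat pieces. The intersection of $\Spc_D$ with a piece is finite, being closed in that piece. It is flat, being open in $\Spc_D$. Hence the decompositions in both theorems pass from $K'$ to $K^p$.

Proposition~\ref{P:theta} also holds at level $K^p$. Indeed, $\varepsilon$ commutes with $\theta$, so the same proof applies to $\varepsilon U_p$.
\end{remark}

\section{The Newton polygon over the halo}
\label{S:NP}

We first prove the lower bound. We then show that its sharpness can be tested at a single weight of each annulus, and we test it by induction.

Fix $\omega$, and let $\kappa(x)=\omega(x)(1+T)^{(\log x)/q}\in\ZZ_p\llbracket T\rrbracket$ be the universal character on $\calW_\omega$. Write $\nabla f(z)=f(z+1)-f(z)$, so that $\nabla^mf(0)$ is the coefficient of $\binom zm$ in the Mahler expansion of $f$.

\begin{proposition}
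\label{P:entries}
Let $\delta=\mat abcd\in\bfM$ have determinant $p$. Let $P_{m,n}\in\ZZ_p\llbracket T\rrbracket$ be the $m$-th Mahler coefficient of $\kappa(cz+d)\binom{\delta z}n$. Then $P_{m,n}\in\gothm^{m-\lfloor n/p\rfloor}$.
\end{proposition}

\begin{proof}
For $z\in\ZZ_p$ put
\[
F(z)=\kappa(cz+d)\,(1+W)^{\delta z}\in\ZZ_p\llbracket T,W\rrbracket,\qquad\text{so that}\qquad\nabla^mF(0)=\sum_{n\geq0}P_{m,n}W^n.
\]
Choose $\pi$ with $\pi^p=p$. Embed $\ZZ_p\llbracket T,W\rrbracket$ in $R=\ZZ_p[\pi]\llbracket T',W'\rrbracket$ by $T=pT'$ and $W=\pi W'$. We claim that
\begin{equation}
\label{E:claim}
\nabla^mF(0)\in p^mR.
\end{equation}
This says that the coefficient $b_i\in\ZZ_p$ of $T^i$ in $P_{m,n}$ satisfies $v(b_i)+i+n/p\geq m$. Since $v(b_i)+i$ is an integer or $\infty$, the proposition follows.

Let $B=R\llbracket y\rrbracket$, and view its elements as functions of $z\in\ZZ_p$ by setting $y=pz$. Because $\det\delta=p$, we have
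\[
\frac{F(z+1)}{F(z)}=(1+T)^{u_1}\big((1+W)^p\big)^{u_2},
\]
where
\[
u_1=\frac1q\log\Big(1+\frac c{cz+d}\Big),\qquad u_2=\frac1{(cz+d)(cz+c+d)}.
\]
Both exponents lie in $\ZZ_p\llbracket y\rrbracket$, since $q\mid c$ and $d$ is a unit. Both bases have the form $1+p\xi$ with $\xi\in(T',W')R$. For such $\xi$ and for $u\in\ZZ_p\llbracket y\rrbracket$, the series
\[
(1+p\xi)^u=1+\sum_{i\geq1}\frac{p^i}{i!}\,\xi^i\,u(u-1)\cdots(u-i+1)
\]
converges $(T',W')$-adically. It lies in $1+pB$, as $v(i!)\leq i-1$. Hence
\[
F(z+1)=F(z)A(y)\qquad\text{with }A\in1+pB.
\]
For any $H\in B$ we have $H(y+p)\equiv H(y)\pmod{pB}$, and so
\[
\nabla(FH)=F\cdot\big(A(y)H(y+p)-H(y)\big)\in pFB.
\]
By induction $\nabla^mF\in p^mFB$. Setting $z=0$ gives \eqref{E:claim}.
\end{proof}

\begin{notation}
\label{N:lambda}
Put $h_i=\lfloor i/t\rfloor-\lfloor i/(pt)\rfloor$ and $\lambda(n)=h_0+\dots+h_{n-1}$. The first $qt$ of the $h_i$ are $0,1,\dots,p-1$ for odd $p$, and $0,1,1,2$ for $p=2$, each entry repeated $t$ times. Their mean is $\varphi(q)/2$, and $h_{i+qt}=h_i+\varphi(q)$. So the $h_i$ are nondecreasing and tend to infinity, and
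\begin{equation}
\label{E:lambda}
h_{kqt}=k\varphi(q),\qquad\lambda(kqt)=\varphi(q)\,k^2qt/2.
\end{equation}
\end{notation}

\begin{theorem}[{\cite[Theorem 3.16]{LWX}}]
\label{T:bound}
There are elements $c_n\in\gothm^{\lambda(n)}$ such that $C_\chi(X)=\sum_nc_n(T_\chi)X^n$ for all $\chi\in\calW_\omega$.
\end{theorem}

\begin{proof}
Give the index $nt+l$ to the function $\binom zn$ in the $l$-th summand, where $0\leq l<t$. Let $Q$ be the matrix of Mahler coefficients of the operator \eqref{E:Up}, with $\kappa$ in place of $\chi$. By Proposition~\ref{P:entries}, $Q_{i,j}\in\gothm^{\lfloor i/t\rfloor-\lfloor j/(pt)\rfloor}$. So every term of the principal minor on a finite index set $J$ lies in $\gothm^{\sum_{i\in J}h_i}$. The sum of the principal $n\times n$ minors therefore converges to an element of $\gothm^{\lambda(n)}$, which we call $(-1)^nc_n$.

By (F1), $Q(T_\chi)$ is diagonally conjugate to the matrix of $U_p$ in an orthonormal basis of $S_{\chi,N}$. Now apply (F2).
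\end{proof}

\begin{definition}
For $\chi\in\calW^{>1/p}$ write $C_\chi(X)=\prod_j(1-a_jX)$ with $a_j\neq0$. The \emph{normalized slopes} of $\chi$ are the rational numbers $v(a_j)/(\varphi(q)v(T_\chi))$. They are nonnegative, since $C_\chi$ has integral coefficients, and only finitely many lie below any bound. Let $\Sigma(\chi)$ be the multiset of normalized slopes. For an integer $k\geq0$ put
\[
E_k(\chi)=\sum_{s\in\Sigma(\chi)}\max\{k-s,0\}.
\]
Let $n_k^-(\chi)$ and $n_k^+(\chi)$ count the elements of $\Sigma(\chi)$ that are $<k$ and $\leq k$, respectively.
\end{definition}

In these terms, the results of Section~\ref{S:forms} read as follows.

\begin{corollary}
\label{C:rec}
Let $\psi$ have conductor $qN$, where $q\mid N$. Then $v(T_\psi)=v(T_{x^{-2}\psi})=1/\varphi(N)<1$, and
\begin{equation}
\label{E:rec}
\Sigma(\psi)=\Sigma_2(\psi)\sqcup\big(N/q+\Sigma(x^{-2}\psi)\big).
\end{equation}
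Here $\Sigma_2(\psi)$ is a multiset of $Nt$ numbers in $[0,N/q]$, and $\Sigma_2(\psi^{-1})=N/q-\Sigma_2(\psi)$.
\end{corollary}

\begin{proof}
The number $\psi(\exp q)$ is a primitive $N$-th root of unity, and $T_{x^{-2}\psi}\equiv T_\psi\pmod p$. This gives the valuations. As $\varphi(N)/\varphi(q)=N/q$, normalizing a slope at either weight multiplies it by $N/q$. Take for $\Sigma_2(\psi)$ the normalized slopes on $L_{\psi,N}$, and apply Propositions~\ref{P:theta} and~\ref{P:AL}. The upper bound $N/q$ holds because the elements of $\Sigma_2(\psi^{-1})$ are nonnegative.
\end{proof}

\begin{lemma}
\label{L:rigid}
We have $E_k(\chi)\leq k^2qt/2$ for all $\chi\in\calW_\omega^{>1/p}$. If equality holds at one point of this annulus, then it holds at every point, and $n_k^-$ and $n_k^+$ are constant on the annulus.
\end{lemma}

\begin{proof}
Put $\ell=k\varphi(q)$ and $T=T_\chi$, and consider
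\[
G_\chi(X)=T^{\lambda(kqt)}C_\chi(X/T^\ell)=\sum_nT^{\lambda(kqt)+\lambda(n)-\ell n}\cdot\frac{c_n(T)}{T^{\lambda(n)}}\,X^n.
\]
By \eqref{E:lambda}, the sum $\lambda(n)-\ell n=\sum_{i<n}(h_i-\ell)$ is least at $n=kqt$, where it equals $-\lambda(kqt)$. By Theorem~\ref{T:bound}, each coefficient of $G_\chi$ is thus the value at $\chi$ of a fixed element of $\ZZ_p\llbracket T\rrbracket[p/T]$. Both $T$ and $p/T$ have positive valuation on the annulus. So $G_\chi$ has integral coefficients, and its reduction $\bar G$ modulo the maximal ideal of $\mathcal O_{\CC_p}$ does not depend on $\chi$.

On the other hand, $G_\chi=T^{\lambda(kqt)}\prod_j(1-a_jT^{-\ell}X)$. Since the Gauss norm is multiplicative, the least valuation of a coefficient of $G_\chi$ is
\[
\varphi(q)\,v(T)\,\big(k^2qt/2-E_k(\chi)\big).
\]
This proves the inequality, and shows that equality is equivalent to $\bar G\neq0$. In that case the same product shows that $\bar G$ has order $n_k^-(\chi)$ at $X=0$ and degree $n_k^+(\chi)$.
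\end{proof}

The next lemma is the usual way to turn constant counts into a decomposition.

\begin{lemma}
\label{L:split}
Let $r\geq1/p$ and $s\in\QQ$. Suppose that the numbers of normalized slopes $<s$ and $\leq s$ are constant on $\calW_\omega^{>r}$. Then the loci $Z_{\leq s}$ and $Z_{=s}$ in $\Spc_{D,\omega}^{>r}$, where the normalized slope is $\leq s$ and $=s$, are open and closed. They are finite and flat over $\calW_\omega^{>r}$, with degrees the numbers of such slopes.
\end{lemma}

\begin{proof}
Write $\varphi(q)s=m/e$ with integers $m$ and $e>0$. The two loci are defined by $|X^eT^m|\leq1$ and $|X^eT^m|=1$. Over a closed subannulus they are affinoid opens with constant fiber degree, so they are finite and flat by (F4). An open subspace of a separated space that is finite over the base is also closed.
\end{proof}

\subsection{Proof of Theorem~\ref{T:A}}
\label{SS:proofA}
In Steps I and II, $\psi$ denotes a character of conductor $q^2$, so Corollary~\ref{C:rec} applies with $N=q$. Every annulus $\calW_\omega^{>1/p}$ contains such a $\psi$, and then $x^{-2}\psi$ lies in the annulus of $\omega\omega_0^{-2}$.

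\medskip
\noindent\textbf{Step I: the bound is sharp.} We show that
\begin{equation}
\label{E:sharp}
E_k(\chi)=k^2qt/2\qquad\text{for all }k\geq0\text{ and all }\chi\in\calW^{>1/p}.
\end{equation}
By \eqref{E:rec}, $E_1(\psi)=\sum_{s\in\Sigma_2(\psi)}(1-s)$. The symmetry $\Sigma_2(\psi^{-1})=1-\Sigma_2(\psi)$ then gives $E_1(\psi)+E_1(\psi^{-1})=qt$. Each term is at most $qt/2$ by Lemma~\ref{L:rigid}, so $E_1(\psi)=qt/2$.

Now \eqref{E:sharp} is trivial for $k=0$. If it holds for $k$, then \eqref{E:rec} gives
\[
E_{k+1}(\psi)=kqt+E_1(\psi)+E_k(x^{-2}\psi)=\Big(k+\frac12+\frac{k^2}2\Big)qt=\frac{(k+1)^2qt}2.
\]
Lemma~\ref{L:rigid} extends this from $\psi$ to its whole annulus, which completes the induction.

\medskip
\noindent\textbf{Step II: counting slopes.} By Step I and Lemma~\ref{L:rigid}, $n_k^\pm$ takes a constant value $n_k^\pm(\omega)$ on $\calW_\omega^{>1/p}$.

At every weight in the disk $\calW_\omega$, the number of unit eigenvalues is the degree of $\sum c_nX^n$ modulo $\gothm$. At the weight $\omega$ itself this number is $r_\ord(\omega)$, by Proposition~\ref{P:theta} with $N=1$. So $n_0^+(\omega)=r_\ord(\omega)$.

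Take $\psi\in\calW_\omega$. The multiplicity of $1$ in $\Sigma_2(\psi)$ is that of $0$ in $\Sigma_2(\psi^{-1})$, which is $n_0^+(\omega^{-1})$. So $n_1^-(\omega)=qt-r_\ord(\omega^{-1})$. Moreover, \eqref{E:rec} gives
\[
n_{k+1}^+(\omega)=qt+n_k^+(\omega\omega_0^{-2}),\qquad n_{k+2}^-(\omega)=qt+n_{k+1}^-(\omega\omega_0^{-2})\qquad(k\geq0).
\]
Hence, for all $k\geq0$,
\begin{equation}
\label{E:counts}
n_k^+(\omega)=kqt+r_\ord(\omega\omega_0^{-2k}),\qquad n_{k+1}^-(\omega)=(k+1)qt-r_\ord(\omega^{-1}\omega_0^{2k}).
\end{equation}

\medskip
\noindent\textbf{Step III: the decomposition.} Lemma~\ref{L:split} now applies with $r=1/p$ and $s$ any integer $k\geq0$. Put
\[
X_{k,\omega}=Z_{=k},\qquad X_{(k,k+1),\omega}=Z_{\leq k+1}\smallsetminus(Z_{\leq k}\cup Z_{=k+1}).
\]
These open and closed subspaces partition $\Spc_{D,\omega}^{>1/p}$, and an affinoid meets only finitely many of them. They are finite and flat, of degrees $n_k^+-n_k^-$ and $n_{k+1}^--n_k^+$. The degree formulas follow from \eqref{E:counts} and $n_0^-=0$. The second degree is positive because $r_\ord\leq t$ and $q\geq3$. Remark~\ref{R:nonneat} extends the decomposition to every tame level.

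Finally, let $Z$ be an irreducible component of $\Spc_{D,\omega}$, for any tame level. It is a closed curve in $\calW_\omega\times\AAA^1$. If it lay over the smaller disk $|T|\leq1/p$, its projection to $\AAA^1$ would be proper and affinoid, hence finite, hence surjective. This is impossible, since $X\neq0$ on $Z$. So $Z$ meets some $X_I$. A nonempty $Z\cap X_I$ is a curve finite over the connected annulus $\calW_\omega^{>1/p}$, so it maps onto that annulus. On it, $0\leq v(a_p)\leq\varphi(q)v(T)\sup I$, and this bound tends to $0$ as $|T|\to1^-$. \qed

\section{Periodicity of the slopes}
\label{S:slopes}

It remains to show that the normalized slopes are constant on a thinner annulus. Theorem~\ref{T:B} is then the recursion \eqref{E:rec} for a larger conductor. Put $\mu=(p^2-1)t/8$ for odd $p$ and $\mu=t$ for $p=2$. Then $\rho=p^{-1/(\mu+1)}$ is the radius in the theorem.

\begin{lemma}
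\label{L:constant}
The multiset $\Sigma(\chi)$ is the same for all $\chi\in\calW_\omega^{>\rho}$.
\end{lemma}

\begin{proof}
Put $T=T_\chi$, and list $\Sigma(\chi)$ as $s_0\leq s_1\leq\cdots$. The lower convex hull $\NP$ of the points $(n,v(c_n(T))/v(T))$ satisfies $\NP(n)=\varphi(q)(s_0+\dots+s_{n-1})$. By \eqref{E:counts} we have $n_k^-\leq kqt\leq n_k^+$, so $E_k(\chi)=\sum_{j<kqt}(k-s_j)$. Thus \eqref{E:sharp} says that $\NP(kqt)=\lambda(kqt)$.

By convexity, $\NP$ lies on or below the chords joining consecutive points $(kqt,\lambda(kqt))$. By Notation~\ref{N:lambda}, the greatest height of these chords above $\lambda$ is
\[
\sum_{i<qt}\max\{\varphi(q)/2-h_i,\,0\}.
\]
This is $t(1+2+\dots+\frac{p-1}2)=\mu$ for odd $p$, and $t=\mu$ for $p=2$. So $\NP(n)\leq\lambda(n)+\mu$, and $\NP$ is also the lower convex hull of the points $(n,y_n)$, where
\[
y_n=\min\{v(c_n(T))/v(T),\ \lambda(n)+\mu\}.
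\]

Write $c_n=\sum b_iT^i$, and let $i_n\leq\infty$ be the least $i$ for which $b_i$ is a unit. The terms with unit coefficients have a sum of valuation $i_nv(T)$. Any other nonzero term has $v(b_i)\geq1$ and $i\geq\lambda(n)-v(b_i)$. Since $v(T)<1/(\mu+1)$, it satisfies
\[
v(b_iT^i)\geq\lambda(n)v(T)+v(b_i)\big(1-v(T)\big)>(\lambda(n)+\mu)\,v(T).
\]
Hence $y_n=\min\{i_n,\lambda(n)+\mu\}$, which does not depend on $\chi$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:B}}
Write $\Sigma_\omega$ for the multiset of Lemma~\ref{L:constant}. It is infinite by \eqref{E:counts}. Let $\alpha_0(\omega)<\alpha_1(\omega)<\cdots$ be its distinct elements. By Lemma~\ref{L:split}, the spaces $Y_{i,\omega}=Z_{=\alpha_i(\omega)}$ give the required decomposition, and the $\tilde\alpha_j(\omega)$ list $\Sigma_\omega$.

Put $N=p^M/q$, and choose $\psi$ of conductor $p^M$ with $\psi|_\Delta=\omega\omega_0^2$. The conditions on $M$ say that $q\mid N$ and $p^{-1/\varphi(N)}>\rho$. So $\psi$ and $x^{-2}\psi$ lie in $\calW^{>\rho}$, and \eqref{E:rec} becomes
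\begin{equation}
\label{E:rec2}
\Sigma_{\omega\omega_0^2}=\Sigma_2(\psi)\sqcup\big(p^M/q^2+\Sigma_\omega\big).
\end{equation}
The first multiset on the right has $p^Mt/q$ elements, all at most $p^M/q^2$. The elements of the second are at least $p^M/q^2$. This proves \eqref{E:period}.

Since $\omega_0^{\varphi(q)}=1$, applying \eqref{E:rec2} a total of $\varphi(q)/2$ times gives
\[
\Sigma_\omega=\Sigma'\sqcup(\beta+\Sigma_\omega),\qquad\beta=\frac{\varphi(q)p^M}{2q^2},
\]
where $\Sigma'$ has $\frac{\varphi(q)}2\cdot\frac{p^Mt}q=\frac{(p-1)p^{M-1}t}2$ elements. As the slopes are nonnegative, it follows that $\Sigma_\omega=\coprod_{n\geq0}(n\beta+\Sigma')$. These are the arithmetic progressions.

For an arbitrary tame level, take the radius $\rho$ of a neat open normal subgroup. Remark~\ref{R:nonneat} gives the decomposition, possibly with empty pieces. Each piece has constant degree, so $\Sigma(\chi)$ is again a constant $\Sigma_\omega$ on $\calW_\omega^{>\rho}$. By the same remark, \eqref{E:rec2} still holds with some finite multiset $\Sigma_2(\psi)$. The preceding paragraph then gives finitely many progressions of difference $\beta$. \qed

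\end{document}
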